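\documentclass{amsart}
\usepackage{amssymb,stmaryrd,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Cant}{2^{\omega}}
\newcommand{\Baire}{\omega^{\omega}}
\newcommand{\Cyl}[1]{\llbracket #1\rrbracket}
\newcommand{\Conc}{{}^\frown}
\newcommand{\KP}{\mathsf{KP}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\leT}{\leq_{\mathrm{T}}}
\DeclareMathOperator{\NCR}{NCR}
\DeclareMathOperator{\NR}{NR}
\DeclareMathOperator{\dom}{dom}

\title{Games and the Reals That Are Never Random}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, for every $n$, how complicated a real can be if it is not $n$-random for any continuous measure. Let $\delta_n$ be the least ordinal such that every $\Sigma^0_n$ game has a winning strategy definable over $L_{\delta_n}$. Every real outside $L_{\delta_n}$ is $n$-random for a continuous measure, and every real inside $L_{\delta_n}$ is computable from one that is not. For $n=1$ this is the hyperarithmetic bound of Reimann and Slaman. We also find the exact bounds for measures with atoms. It follows that $\ZFC^-$ with $k$ iterates of the power set of $\omega$ proves that all but countably many reals are continuously $n$-random if and only if $n\le k+3$.
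\end{abstract}

\maketitle

\section{Introduction}

Algorithmic randomness usually starts from a measure and asks which reals are random for it. Reimann and Slaman \cite{RS1} started from a real and looked for a measure. They showed that a real is Martin-L\"of random for some measure of which it is not an atom exactly if it is non-computable, and that the measure can be taken continuous if the real is not hyperarithmetic. By an observation of Kjos-Hanssen and Montalb\'an (see \cite[Section 5]{RS1}), the second bound is attained: every hyperarithmetic real is computable from a real that is random for no continuous measure.

For $n$-randomness with $n\geq 2$ the picture has been much less precise. Let $\NCR_n$ be the set of reals that are not $n$-random for any continuous measure. Reimann and Slaman \cite{RS2} proved that $\NCR_n$ is countable, by placing it inside a level of $L$ that satisfies $\ZFC^-$ and has at least $n+3$ iterates of the power set of $\omega$. They also found a computable function $G$ such that $k$ iterates do not suffice to prove $\NCR_{G(k)}$ countable. Haken \cite{Haken} studied the set $\NR_n\subseteq\NCR_n$ of reals that are $n$-random only for measures of which they are atoms, and showed $\NCR_{n}\subseteq\NR_{n+2}$. There are sharp results for much stronger randomness notions \cite{CY,YZ}, but to our knowledge no matching upper and lower bounds on $\NCR_n$ were known for any $n\geq 2$.

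\medskip
How complicated, then, can a member of $\NCR_n$ be? We answer this for all $n$. Let $\delta_n$ be the least ordinal such that every $\Sigma^0_n$ game on the integers has a winning strategy in $L_{\delta_n+1}$. Our main result, Theorem \ref{thm:main}, is that \emph{$\NCR_n$ is contained in $L_{\delta_n}$ and is cofinal in its Turing degrees}. We settle the question for $\NR_n$ as well. The reals computable from a member of these sets are the following, where the first column is from \cite{RS1}.
\[
\begin{array}{c|ccc}
 & n=1 & n=2 & n\geq 3\\ \hline
\NR_n & \text{computable} & \Delta^1_1 & \Cant\cap L_{\delta_n}\\
\NCR_n & \Delta^1_1 & \Cant\cap L_{\delta_2} & \Cant\cap L_{\delta_n}
\end{array}
\]
The ordinals $\delta_n$ have explicit descriptions, which we recall in Section \ref{sec:prelim}. They yield the exact number of power sets needed to prove that $\NCR_n$ is countable: one can take $G(k)=k+4$, and no smaller value. In particular, second order arithmetic does not prove that $\NCR_4$ is countable.

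The upper bounds (Section \ref{sec:upper}) come from variants of the perfect set game in which one player builds a measure. Unlike the proofs in \cite{RS1,RS2}, they use no form of the Posner-Robinson Theorem. The lower bounds rest on a counting principle (Section \ref{sec:champ}): a real that beats all but countably many others in a $\Sigma^0_n$ tournament is not continuously $n$-random. For $n\ge3$ the non-random reals are theories of levels of $L$, much like the master codes in \cite{RS2}. The work (Section \ref{sec:models}) lies in comparing them with their ill-founded rivals using only $n$ quantifiers.

\section{Measures and Games}\label{sec:prelim}

In this section we collect the facts we need about tests and about the location of winning strategies. We use the basic theory of admissible sets and of $L$ freely \cite{Barwise,Devlin}. The theory $\KP$ includes infinity and the full foundation scheme. All pointclasses are lightface.

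\subsection{Random reals}

Measures are Borel probability measures on $\Cant$, represented by reals as in \cite{RS1}. We write $\Cyl{\tau}$ for the cylinder of a string $\tau$, and $\sqsubset$ for the proper prefix relation. A real is \emph{$n$-random for $\mu$} if, for some representation $r$ of $\mu$, it passes every Martin-L\"of test for $\mu$ that is c.e.\ in $r^{(n-1)}$. The following facts are standard; see \cite[Section 2]{RS2} and \cite[Section 3]{RS1}.

\begin{enumerate}[(R1)]
\item If $r$ represents $\mu$ and $S$ is $\Sigma^0_n(r)$, then $\mu\{z: S(y,z)\}>q$ is a $\Sigma^0_n(r)$ relation of $y\in\Cant$ and $q\in\mathbb{Q}$.
\item If the classes $V_m$ are uniformly $\Sigma^0_n(r)$ and $\mu V_m\le 2^{-m}$, then $\bigcap_m V_m$ is covered by a test that is c.e.\ in $r^{(n-1)}$.
\item Let $n\geq2$. Suppose that for $w$ in some $\Pi^0_2$ set a measure $\mu_w$ is defined and uniformly computable from $w$. Then there is a $\Pi^0_n$ relation $R_n(w,x)$ which implies that $\mu_w$ is defined and $x$ is $n$-random for it, and such that $\mu_w\{x:R_n(w,x)\}\geq 1/2$ whenever $\mu_w$ is defined.
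\end{enumerate}
For (R3), let $R_n(w,x)$ say that $\mu_w$ is defined and $x$ avoids the first level of the universal $\mu_w$-test relative to $w^{(n-1)}$.

\subsection{The location of winning strategies}

A \emph{$\Sigma^0_n$ game} is a game of length $\omega$ on the integers in which the payoff set of Player I is $\Sigma^0_n$. It does not matter who moves first. We now define the ordinals $\delta_n$ explicitly. That they agree with the description in the introduction will be part of Theorem \ref{thm:main}. Put $\delta_1=\omega_1^{\mathrm{CK}}$.

\medskip
Let $\sigma$ be the least $\Sigma^1_1$-reflecting ordinal. It is admissible and a limit of admissibles. Let $\Gamma$ be the class of relations on $\omega$ that are $\Sigma_1$-definable over $L_\sigma$.

\begin{theorem}[Solovay, Aczel and Richter; see \cite{Mos,RA}]\label{thm:solovay}
A set $A\subseteq\omega$ is in $\Gamma$ if and only if there is a uniform sequence of $\Sigma^0_2$ games such that $a\in A$ exactly when I wins the $a$th game. If I wins a $\Sigma^0_2$ game, then I has a winning strategy in $L_\sigma$.
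\end{theorem}

Let $\delta_2$ be the supremum of the order types of well-orderings in $\Gamma$. It is closed under sums and products. Ordering a complete $\Gamma$ set by stage of enumeration shows that $\sigma<\delta_2$. The Kleene-Brouwer ordering shows that every well-founded tree in $\Gamma$ has rank below $\delta_2$.

\medskip
The \emph{standard height} of an $\omega$-model $N$ of $\KP$ is the order type $\beta$ of the well-founded part of its ordinals. We identify the standard levels of $L^N$ with the true ones, and recall that $L_\beta$ is admissible. An \emph{infinite nesting} in $N$ consists of standard ordinals $\zeta_0\le\zeta_1\le\cdots$ and nonstandard ordinals $s_0>s_1>\cdots$ such that $N\models L_{\zeta_i}\prec_{\Sigma_2}L_{s_i}$ for all $i$. Let $\delta_3$ be the least standard height of an $\omega$-model of $\KP$ with an infinite nesting.

\begin{theorem}[Welch {\cite[Section 2]{Welch2}}]\label{thm:welch}
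Every $\Sigma^0_3$ game has a winning strategy in $L_{\delta_3+1}$. The ordinal $\delta_3$ is a limit of admissibles and lies below the first level of $L$ that satisfies $\ZFC^-$.
\end{theorem}

For a transitive set $U$, Hachtman's principle $\Pi_1\text{-RAP}(U)$ says that $\mathcal P(U)$ exists and that, whenever $Q\subseteq\mathcal P(U)$ has a $\Pi_1$ property $\varphi$, there is an admissible set $M$ with $U\in M$, $Q\cap M\in M$ and $M\models\varphi(Q\cap M)$.

\begin{theorem}[Hachtman \cite{Hachtman}]\label{thm:hachtman}
Let $\ell\geq1$, and let $\theta$ be least such that $L_\theta\models\Pi_1\text{-}\mathrm{RAP}(\mathcal P^{\ell-1}(\omega))$. Then every $\Sigma^0_{\ell+3}$ game has a winning strategy in $L_{\theta+1}$.
\end{theorem}

We will use a version of the principle for sets of ordinals. Fix $\ell\geq 1$, and call $v$ a \emph{local $\omega_\ell$} if $v=\omega_\ell^{L_{v+\omega}}$. By condensation, this holds whenever $v=\omega_\ell^{L_\eta}$ for some limit $\eta>v$, and it implies that $L_v\models\ZFC^-$. In particular $v$ is a limit of admissibles.

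\begin{definition}\label{def:reflect}
Let $v$ be a local $\omega_\ell$. A \emph{statement on $v$} is a pair $(\varphi,A)$, where $\varphi$ is a $\Pi_1$ formula and $A\subseteq v$. It \emph{reflects} if there are $\xi<\gamma<v$ such that $\gamma$ is admissible and
\[
\omega_{\ell-1}^{L_v}<\xi=\omega_\ell^{L_\gamma},\qquad A\cap\xi\in L_\gamma,\qquad L_\gamma\models\varphi(A\cap\xi).
\]
A limit level $L_\eta$ is \emph{reflecting} if $v=\omega_\ell^{L_\eta}$ exists and every statement $(\varphi,A)\in L_\eta$ on $v$ with $L_\eta\models\varphi(A)$ reflects. Let $L_{\delta_{\ell+3}}$ be the first reflecting level.
\end{definition}

Reflecting levels exist by condensation. A reflecting level satisfies $\Pi_1\text{-RAP}(U)$ for $U=\mathcal P^{\ell-1}(\omega)$. Indeed, the canonical $\Sigma_1$ enumeration $j$ of $L$ maps $v$ onto $L_v\supseteq\mathcal P(U)$, so a $\Pi_1$ property of $Q\subseteq \mathcal P(U)$ is a $\Pi_1$ property of $A=j^{-1}[Q]$. For $\xi,\gamma$ as above we have $U\in L_\gamma$ and $Q\cap L_\gamma=Q\cap L_\xi=j[A\cap\xi]$. Thus for every $n\geq3$, every $\Sigma^0_n$ game has a winning strategy in $L_{\delta_n+1}$.

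\section{Randomness and Winning Strategies}\label{sec:upper}

In the games of this section, Player I produces a real and Player II tries to produce a measure for which it is random. Player I can never win, because a strategy for I gives rise to a measure when II plays against it at random. By determinacy II wins, and we read off the upper bounds from II's strategy.

\subsection{A cut and choose game}

The game $\mathcal G$ is a variant of Davis's perfect set game \cite{Davis}. It is played in rounds, and by a \emph{position} we mean a finite sequence of completed rounds. Each position $p$ has a current string $\tau_p$, initially empty. In round $m$, Player I either makes a \emph{step}, appending one bit to the current string, or offers a \emph{cut}, which is a pair of incompatible extensions of it. In the second case II chooses one of the two as the new current string. In either case II also plays a bit $w(m)$. The current strings converge to a real $x$.

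We identify the reals $w$ having infinitely many $1$s with $\Baire$, and thus with the strategies for I. For such $w$, let $\mu_w$ be the distribution of $x$ when I follows the strategy $w$, while II plays the bits of $w$ and decides the cuts by fair coin tosses. This measure is uniformly computable from $w$. Player II wins a play if $R_2(w,x)$ holds and, for each $j$, the string $\tau$ chosen at the $j$th cut (if there is one) satisfies $\mu_w\Cyl{\tau}\le2^{-j}$.

The game $\mathcal G^c$ is defined in the same way, except that steps are not allowed. In this game every $\mu_w$ is continuous. Both games are $\Sigma^0_2$.

\begin{lemma}\label{lem:cut}
Player I has no winning strategy in $\mathcal G$ or in $\mathcal G^c$.
\end{lemma}

\begin{proof}
Given a strategy for I, let II play its code $w$. Different choices at a cut lead to incompatible strings, so the string chosen at the $j$th cut has $\mu_w$-measure exactly $2^{-j}$. The possible outcomes $x$ form a set of $\mu_w$-measure one, so one of them satisfies $R_2(w,x)$.
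\end{proof}

\begin{lemma}\label{lem:reject}
Let $s$ be a winning strategy for II in $\mathcal G^c$, and let $x\in\NCR_2$. Then for some position $p$, $x$ is computable from the function $a\mapsto s(p\Conc a)$.
\end{lemma}

\begin{proof}
No play according to $s$ has outcome $x$. Hence there is a position $p$, consistent with $s$ and with $\tau_p\sqsubset x$, at which $s$ never chooses a prefix of $x$. If $\tau\sqsupset\tau_p$ is not a prefix of $x$, then $s$ chooses $\tau$ from the cut $(\tau,x\restriction|\tau|)$. So the proper extensions of $\tau_p$ that are not prefixes of $x$ are exactly the strings chosen by $s$ at $p$. An enumeration of these strings computes $x$.
\end{proof}

In any $\Sigma^0_2$ game there is a computable relation ``position $p$ \emph{secures} $k$'', preserved when $p$ is extended, such that II wins a play if and only if every $k\in\omega$ is eventually secured. The location of II's strategies in such games is the subject of work by Aguilera and Lubarsky \cite{AL}. We give a proof, since we need a local property of the strategy.

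\begin{proposition}\label{prop:two}
Every $\Sigma^0_2$ game has a winning strategy in $L_{\delta_2+1}$. If II wins, the strategy $s$ can be chosen so that each function $a\mapsto s(p\Conc a)$ belongs to $L_{\delta_2}$.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:solovay} we may assume that II wins, and the set $W$ of positions from which I wins is in $\Gamma$. Fix $p\notin W$ and $k$. Starting from $p$, II can force the play into
\[
Q=\{q\supsetneq p: q\notin W\text{ and $q$ secures }k\}.
\]
Put $Z_0=Q$ and $Z_\alpha=Z_{<\alpha}\cup\{q\supseteq p:\forall a\,\exists b\ q\Conc ab\in Z_{<\alpha}\}$ for $\alpha>0$. We show that $p\in Z_\alpha$ for some $\alpha<\delta_2$.

List the positions extending $p$ computably as $q_0=p,q_1,\dots$, each after its predecessors. Read $t\in\omega^{<\omega}$ as the partial strategy $q_i\mapsto t(i)$ for I. Say that $t$ \emph{reaches} $q$ if all moves of I between $p$ and $q$ are prescribed by $t$. Let $T$ be the tree of those $t$ that reach no $q_i\in Q$ with $i<|t|$. Then $T$ is in $\Gamma$, and it is well-founded because a branch would be a strategy avoiding $Q$. Let $\rho<\delta_2$ be the rank of its root.

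Suppose $t\in T$ reaches no $q_i\in Z_\alpha$ with $i\geq|t|$. We check by induction on $\alpha$ that $t$ has rank at least $\alpha$. Let $\gamma<\alpha$ and $q=q_{|t|}$. If $t$ reaches $q$, then $q\notin Z_{\gamma+1}$, so there is an $a$ with $q\Conc ab\notin Z_\gamma$ for all $b$. Otherwise let $a$ be arbitrary. In both cases $t\Conc a$ is in $T$ and satisfies the hypothesis for $\gamma$, which completes the induction. The empty sequence reaches only $p$, so $p\in Z_{\rho+1}$.

Since $W\in L_{\sigma+1}$, the closure properties of $\delta_2$ give $(Z_\alpha)_{\alpha\le\rho+1}\in L_{\delta_2}$. So $L_{\delta_2}$ contains the strategy for reaching $Q$ that always plays the least $b$ leading to an earlier $Z_\alpha$. This strategy is definable over $L_{\delta_2}$ uniformly in $p$ and $k$. Let $s$ follow these strategies for $k=0,1,2,\dots$ in turn.
\end{proof}

Together with Lemmas \ref{lem:cut} and \ref{lem:reject}, this gives the first upper bound.

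\begin{corollary}\label{cor:upper2}
$\NCR_2\subseteq L_{\delta_2}$.
\end{corollary}

\subsection{Measures with atoms}

If atoms are allowed, compactness lowers the bound for $2$-randomness to $\Delta^1_1$. A related argument for relative $2$-randomness, based on a join theorem of Woodin, is sketched in \cite{Slaman}; see also \cite{Haken}. We give a direct proof and claim no priority for this case.

\begin{theorem}\label{thm:nr2}
A real is computable from a member of $\NR_2$ if and only if it is hyperarithmetic.
\end{theorem}

\begin{proof}
Every hyperarithmetic real is computable from a $\Pi^0_2$ singleton $x$. Write $\{x\}=\bigcap_kU_k$ with $U_k$ decreasing and uniformly $\Sigma^0_1$. If $r$ represents $\mu$ and $\mu\{x\}=0$, then $r'$ can find for each $m$ a $k$ with $\mu U_k\le2^{-m}$. Hence $x\in\NR_2$.

For the converse, let $W$ be the least set of positions in $\mathcal G$ that contains $p$ whenever one of the following holds.
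\begin{enumerate}[(1)]
\item There is a cut at $p$ all replies to which lead into $W$.
\item There are $k$ and a real $y\sqsupset\tau_p$ such that $W$ contains every $q\supsetneq p$ that secures $k$ and arises from $p$ by steps along $y$.
\end{enumerate}
By K\"onig's Lemma, (2) is a positive arithmetic condition on $W$. So $W$ is $\Pi^1_1$. By induction on the stages of $W$, Player I wins from every position in $W$: in case (2), I steps along $y$ until $k$ is secured, and wins outright if this never happens. By Lemma \ref{lem:cut}, the initial position is not in $W$.

Let $x$ be non-hyperarithmetic, and call $p$ \emph{good} if $p\notin W$ and $\tau_p\sqsubset x$. Since (2) fails, a good $p$ has good extensions securing any given $k$. It also has a good extension by one cut. Otherwise, since (1) fails, the $\Sigma^1_1$ set
\[
\{\tau_q: q\notin W\text{ extends $p$ by one cut}\}
\]
would consist exactly of the proper extensions of $\tau_p$ that are not prefixes of $x$, as in Lemma \ref{lem:reject}. This would make $x$ hyperarithmetic.

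Alternating the two kinds of extension, we get a play with outcome $x$ that is won by II and has infinitely many cuts. So $x$ is $2$-random for $\mu_w$, and $\mu_w\{x\}=0$.
\end{proof}

\subsection{The upper bound for $n\geq3$}

With a third quantifier, the payoff may depend on whether something happens infinitely often. This lets us demand much more of II.

\begin{proposition}\label{prop:guess}
For $n\geq3$ there is a $\Sigma^0_n$ game, won by II, such that every winning strategy computes every real that is hyperarithmetic in a member of $\NCR_n$.
\end{proposition}

\begin{proof}
The relation ``$b$ computes every real hyperarithmetic in $x$'' is $\Sigma^1_1$. Absorbing the witness into $b$, we get a $\Pi^0_1$ relation $K\subseteq\Cant\times\Baire$ that implies it and satisfies $\forall x\,\exists b\,K(x,b)$.

A \emph{splitting system} is a family of strings $(\tau_u)_{u\in2^{<\omega}}$, beginning with the empty string, in which $\tau_{u0}$ and $\tau_{u1}$ are incompatible extensions of $\tau_u$. Let each $w\in\Baire$ code such a system, with $w(m)$ selecting level $m+1$ from an effective list of the possible continuations. In this proof, $\mu_w$ is the continuous measure with $\mu_w\Cyl{\tau_u}=2^{-|u|}$.

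In each round II moves, and then I plays the next bit of a real $x$. A move of II is either a \emph{coding move}, which is a number, or a \emph{trial move}, which is a number together with a guess at I's next bit. If there are infinitely many coding moves, they form a sequence $w$, and II wins if $R_n(w,x)$. Otherwise II wins if all guesses after the last coding move are correct and the numbers played with them form a sequence $b$ with $K(x,b)$. Since $n\geq3$, II's payoff set is $\Pi^0_n$.

Suppose $f$ is a winning strategy for I, and $p$ is a position consistent with $f$. Then there are two finite sequences of trial moves from $p$ in response to which $f$ produces incompatible strings. For otherwise $f$ produces the same real $x$ against all sequences of trial moves, and II defeats $f$ by guessing $x$ and playing some $b$ with $K(x,b)$.

We define a system $w$ and positions $p_u$ consistent with $f$, such that the coding moves in $p_u$ are $w\restriction|u|$ and I's string in $p_u$ extends $\tau_u$. Start with the initial position. Given the $p_u$ with $|u|=m$, extend each in two ways by trial moves, obtaining incompatible strings $\tau_{u0},\tau_{u1}$. These strings determine $w(m)$. Append the coding move $w(m)$, and the reply of $f$, to each of the $2^{m+1}$ positions. Now $\mu_w$-almost every $x$ is the outcome of a play against $f$ with coding moves $w$. One such $x$ satisfies $R_n(w,x)$, a contradiction.

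So II has a winning strategy $s$. Let I play some $x\in\NCR_n$ against it. Then $R_n(w,x)$ is impossible, so there are only finitely many coding moves. From some point on $s$ predicts every bit of $x$, hence the whole play is computable from $s$. In particular $s$ computes some $b$ with $K(x,b)$.
\end{proof}

\begin{theorem}\label{thm:upper}
For $n\geq3$, $\NCR_n\subseteq L_{\delta_n}$.
\end{theorem}

\begin{proof}
Let $s\in L_{\delta_n+1}$ be a winning strategy in the game above. Every member of $\NCR_n$ is computable from $s$, so $\NCR_n$ is countable. It is also $\Pi^1_1$. By the theorem of Guaspari, Kechris and Sacks \cite{Kechris}, each $x\in\NCR_n$ therefore belongs to $L_{\omega_1^x}$. If $x\notin L_{\delta_n}$, then $\omega_1^x>\delta_n$, so $s$ and $s'$ are hyperarithmetic in $x$. Proposition \ref{prop:guess} now gives $s'\leT s$, which is absurd.
\end{proof}

\section{Randomness and Tournaments}\label{sec:champ}

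\subsection{Champions}

In a tournament, only a small fraction of the players can beat nearly everybody. This observation gives a Martin-L\"of test.

\begin{definition}
A real $x$ is an \emph{$n$-champion} if there are a $\Pi^0_2$ set $D$ containing $x$ and a $\Sigma^0_n$ relation $P$ such that, for all but countably many $z\in D$, $P(x,z)$ holds and $P(z,x)$ fails.
\end{definition}

\begin{proposition}\label{prop:champ}
For $n\geq3$, every $n$-champion belongs to $\NR_n$. Every $2$-champion is Turing equivalent to a member of $\NCR_2$.
\end{proposition}

\begin{proof}
We first reduce to the case $D=\Cant$. If $n\geq3$, replace $P(y,z)$ by
\[
y\in D\ \wedge\ (z\notin D\vee P(y,z)).
\]
If $n=2$, first join each $y\in D$ with the function that gives the least witnesses to $y\in D$. This preserves Turing degrees and turns $D$ into a $\Pi^0_1$ subset of $\Baire$, so the displayed relation becomes $\Sigma^0_2$. Then identify $\Baire$ with the reals having infinitely many $1$s. Only countably many reals are left out, so any $\Sigma^0_2$ extension of the relation to $\Cant$ will do.

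Write $P(y,z)$ as $\exists i\,Q(i,y,z)$ with $Q$ in $\Pi^0_{n-1}$, and put
\[
y\succ z\iff\exists i\,\bigl(Q(i,y,z)\wedge\forall j\le i\ \neg Q(j,z,y)\bigr).
\]
This relation is $\Sigma^0_n$ and asymmetric, and $x\succ z$ for all but countably many $z$.

Let $r$ represent a measure $\mu$ with $\mu\{x\}=0$, continuous if $n=2$. The set $A$ of atoms of $\mu$ is $\Sigma^0_2(r)$, and is empty if $n=2$. By (R1) the classes
\[
V_m=\bigl\{y\notin A:\ \mu\{z: y\succ z\text{ or }z\in A\}>1-2^{-m-1}\bigr\}
\]
are uniformly $\Sigma^0_n(r)$. They contain $x$, because a countable set of non-atoms is null. Every pair $(y,z)$ satisfies $y\not\succ z$ or $z\not\succ y$, so by Fubini's Theorem
\[
(\mu V_m)^2\le2\int_{V_m}\mu\{z\in V_m:y\not\succ z\}\,d\mu(y)\le2^{-m}\mu V_m.
\]
Hence $\mu V_m\le2^{-m}$, and (R2) applies.
\end{proof}

\subsection{The lower bound for $n=2$}

Our first champions list the members of a complete $\Gamma$ set. A dispute between two such lists is settled by letting the strategies they supply play each other. The two-board game used for this comes from Moschovakis's Norm Transfer Theorem \cite[6D]{Mos}.

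\begin{theorem}\label{thm:lower2}
Every real in $L_{\delta_2}$ is computable from a $2$-champion.
\end{theorem}

\begin{proof}
Since $\Gamma$ has a universal set and the reduction property, there is a pair $(A_0,A_1)$ of disjoint $\Gamma$ sets to which every such pair is computably reducible. Let $X$ be the partial function with value $i$ on $A_i$. We code partial functions from $\omega$ to $2$ by the characteristic functions of their graphs. Let $|a|<\sigma$ be the stage at which $a$ enters $\dom X$, with $|a|=\infty$ if it never does.

By Theorem \ref{thm:solovay} there are uniformly $\Sigma^0_2$ games $B_i(a)$ such that I wins $B_i(a)$ if and only if $a\in A_i$. Let two players, $0$ and $1$, play $B_0(a)$ and $B_1(a)$ in alternate rounds, with player $i$ acting as I in $B_i(a)$ and as II in the other game. Apply $\Sigma^0_2$ reduction to the two sets ``player $i$ wins $B_i(a)$''. This gives disjoint, uniformly $\Sigma^0_2$ sets of plays $P_0(a),P_1(a)$.

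If $a\in A_i$, then player $i$ can win on both boards, and so can force the play into $P_i(a)$. By Theorem \ref{thm:solovay} some strategy $s_a\in L_\sigma$ does this. Being a winning strategy is $\Pi^1_1$, hence $\Sigma_1$ over $L_\sigma$. By uniformization we may take $a\mapsto s_a$ to be $\Sigma_1$ over $L_\sigma$.

Let $\alpha<\delta_2$, and let $\lhd$ be a well-ordering in $\Gamma$ of type at least $\omega\cdot(\alpha+2)$. Choose computable functions $e,f,g$ such that
\begin{align*}
X(e(a,b))=1&\iff a\lhd b,\\
X(f(a,p,m))=1&\iff a\in\dom X\text{ and }s_a(p)=m,\\
X(g(a,b))=1&\iff |a|<|b|,\\
X(g(a,b))=0&\iff |b|\le|a|\text{ and }|b|<\infty.
\end{align*}
Let $D$ be the $\Pi^0_2$ set of pairs $(Y,H)$, with $Y$ a partial function and $H=(H_b)_{b\in\omega}$ a sequence of reals, that satisfy the following.
\begin{enumerate}[(1)]
\item If $a\in\dom Y$, then for every $p$ there is an $m$ with $Y(f(a,p,m))=1$. We let $s^Y_a(p)$ be the least such $m$.
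\item If $a\in\dom Y$ and $b\notin\dom Y$, then $Y(g(a,b))=1$.
\item For all $b$, $H_b=\bigl(Y\oplus\bigoplus\{H_a:Y(e(a,b))=1\}\bigr)'$.
\end{enumerate}
If $Y\subseteq X$, the recursion in (3) is well-founded and determines $H$. Let $x=(X,H)$ be the resulting element of $D$. It contains a jump hierarchy of length at least $\omega\cdot(\alpha+2)$. By the usual effective transfinite recursion, which spends $\omega$ jumps on each level of $L$, $x$ computes every real in $L_\alpha$.

A \emph{conflict} between $Y$ and $Z$ is an $a$ at which both are defined and differ. Let $P((Y,H),(Z,K))$ hold if $Y\subsetneq Z$, or if there is a conflict and, for the least conflict $a$, the play of $s^Y_a$ against $s^Z_a$ lies in $P_{Y(a)}(a)$. On $D\times D$ this is a $\Sigma^0_2$ condition. Let $z=(Z,K)\in D$. There are three cases.

Suppose $X$ and $Z$ have a least conflict $a$. Since $s_a^X=s_a$, the play lies in $P_{X(a)}(a)$ and not in $P_{Z(a)}(a)$. So $P(x,z)$ holds and $P(z,x)$ fails.

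Suppose there is no conflict, and some $a$ is in $\dom Z\setminus\dom X$. If some $b$ were in $\dom X\setminus\dom Z$, then $Z(g(a,b))=1$ by (2), while $X(g(a,b))=0$. This would be a conflict. Hence $X\subsetneq Z$, and again $P(x,z)$ holds and $P(z,x)$ fails.

Finally, suppose $Z\subseteq X$. By (2), $|a|<|b|$ whenever $a\in\dom Z$ and $b\notin\dom Z$. So $Z$ is the restriction of $X$ to $\{a:|a|<\gamma\}$ for some $\gamma\le\sigma$. Since $Z$ determines $K$, there are only countably many such $z$.
\end{proof}

\section{Champions in the Constructible Hierarchy}\label{sec:models}

For $n\geq3$ we compare models of set theory. This method goes back to H.~Friedman \cite{Friedman} and Martin \cite{Martin}. It was refined by Welch \cite{Welch1,Welch2}, Montalb\'an and Shore \cite{MS}, and Hachtman \cite{Hachtman} to bound the strength of determinacy, and the arguments below draw on their ideas. We need a single relation with which a given true level of $L$ defeats all but countably many rivals.

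\subsection{Detecting ill-founded models}

Let $T$ be a computable extension of $\KP+V=L$, in a language with a constant for a subset of $\omega$. A complete extension $y$ of $T$ has a pointwise definable model $M_y$, whose elementary diagram is uniformly computable from $y$. Let $D_T$ be the $\Pi^0_2$ set of those $y$ for which $M_y$ is an $\omega$-model. If $L_\alpha\models T$ and $c\in L_\alpha$ is a real, then the theory $x$ of $(L_\alpha,c)$ is in $D_T$ and computes $c$. Moreover $M_x$ is isomorphic to a level of $L$ of height at most $\alpha$.

\begin{lemma}\label{lem:detect}
Let $n\geq3$, and let $x\in D_T$ with $M_x=L_\alpha$. Suppose $E$ is a $\Sigma^0_n$ or $\Pi^0_n$ relation such that for all $y,z\in D_T$:
\begin{enumerate}[\upshape(E1)]
\item if $E(y,z)$, then $M_z$ is ill-founded;
\item if $M_z$ is ill-founded and has standard height at most $\alpha$, then $E(x,z)$.
\end{enumerate}
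Then $x$ is an $n$-champion.
\end{lemma}

\begin{proof}
Let $E'(y,z)$ be whichever of $E(y,z)$ and $\neg E(z,y)$ is $\Sigma^0_n$. The relation $y\in M_z$ is $\Sigma^0_2$. Put
\[
P(y,z)\iff y\in M_z\ \vee\ (z\notin M_y\wedge E'(y,z)).
\]
Discard the countably many $z\in D_T$ for which $z\in L_\alpha$ or $M_z$ is well-founded of height at most $\alpha$. Consider any other $z$. If $x\in M_z$, then $P(x,z)$ holds and $P(z,x)$ fails. If not, then $M_z$ has standard height at most $\alpha$, since $x\in L_{\alpha+\omega}$. So $M_z$ is ill-founded, $E(x,z)$ holds, and $E(z,x)$ fails. The same is then true of $E'$ and of $P$.
\end{proof}

\subsection{The lower bound for $n=3$}

Let $T$ be $\KP+V=L$ together with the statement that, for every limit $\lambda>\omega$, all sets in $L_\lambda$ are countable in $L_\lambda$. The treatment of $\Sigma_2$ hulls in the next proof follows an idea of S.~Friedman \cite{SFriedman}.

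\begin{lemma}\label{lem:descend}
Let $z\in D_T$. Suppose $N=M_z$ is ill-founded, has standard height $\beta$, and has no infinite nesting. Then for some $p<\beta$, the join of $z$ and the theory of $(L_\beta,p)$ computes an infinite descending sequence of ordinals of $N$.
\end{lemma}

\begin{proof}
There are an infinite $p<\beta$ and a nonstandard $d_0$ such that
\begin{equation}\label{eq:nonest}
\text{$L_\zeta\prec_{\Sigma_2}L^N_d$ fails whenever $p\le\zeta<\beta$ and $d\le d_0$ is nonstandard.}
\end{equation}
Otherwise we could choose an infinite nesting recursively. We may take $d_0$ to be a limit.

\begin{claim*}
For every nonstandard limit $d\le d_0$, some $\Sigma_2$ sentence with parameter $p$ is true in $L_d^N$ and false in $L_\beta$.
\end{claim*}

Grant the claim. Given such a $d$, search for a $\Pi_1$ formula $\pi$ and a $u\in L^N_d$ with $L_d^N\models\pi(u,p)$ and $L_\beta\models\neg\exists u\,\pi(u,p)$. Since $\pi$ persists downward, $u\notin L_\beta$. So the $L$-rank of $u$ is nonstandard and less than $d$, and so is the largest limit ordinal not above that rank. Iterating from $d_0$ gives the descending sequence.

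\medskip
Suppose the claim fails for $d$, so that every $\Sigma_2$ sentence about $p$ true in $L_d=L_d^N$ is true in $L_\beta$. Let $h$ be the uniform $\Sigma_1$ Skolem function for limit levels. In any limit level containing $p$, let $C$ consist of $p$ and of all $\eta>p$ for which $L_\eta$ is a $\Sigma_1$-elementary substructure of that level. This class is closed and uniformly $\Sigma_2$-definable. For $\eta\in C^{L_d}$, let $\eta'$ be the next element of $C^{L_d}\cup\{d\}$. All sets in $L_d$ are countable there, so the $\Sigma_1$ hull of $\{\eta\}$ is transitive. Hence
\begin{equation}\label{eq:hull}
L_{\eta'}=\{h(k,\eta):k\in\omega\}.
\end{equation}
For a sentence $\varphi=\exists u\,\pi(u,p)$ with $\pi$ in $\Pi_1$, and for $k\in\omega$, consider the $\Sigma_2$ formula
\[
\chi_{\varphi,k}(\eta):\quad \eta\in C\ \wedge\ (\eta=p\vee L_\eta\models\neg\varphi)\ \wedge\ \exists u\,\bigl(u=h(k,\eta)\wedge\pi(u,p)\bigr).
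\]
It has at most one solution in $L_d$, and at most one in $L_\beta$. For if $\eta_0<\eta_1$ were solutions, then $h(k,\eta_0)$ would witness $\varphi$ in $L_{\eta_1}$.

If $L_d\models\varphi$, then some $\chi_{\varphi,k}$ has a solution in $L_d$. To see this, work in $N$ and let $\xi$ be least such that $L_{\xi+1}$ contains a $u$ with $L_d\models\pi(u,p)$. Take the largest $\eta\in C^{L_d}$ with $\eta\le\max(\xi,p)$, and use \eqref{eq:hull}.

Let $Z\in N$ be the set of solutions in $L_d$ of all the formulas $\chi_{\varphi,k}$. Suppose $\eta\in Z$ solves $\chi$. By our assumption $\chi$ has a solution $\eta^*$ in $L_\beta$, which is unique. Every inequality $h(i,\eta)<h(j,\eta)$ between ordinals in $L_d$ transfers to $\eta^*$ in $L_\beta$, because with the help of $\chi$ it is a $\Sigma_2$ sentence about $p$. By \eqref{eq:hull}, the ordinals below $\eta'$ embed into $\beta$. So $\eta'$ is standard.

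Let $\zeta=\sup\{\eta':\eta\in Z\}$, computed in $N$. There is no least nonstandard ordinal, so $\zeta$ is standard. Also $p<\zeta$ and $L_\zeta\prec_{\Sigma_1}L_d$. By \eqref{eq:hull}, each element of $L_\zeta$ is $\Sigma_2$-definable from $p$ in $L_d$, and each $\Sigma_2$ sentence about $p$ true in $L_d$ has a witness in $L_\zeta$. Replacing parameters by their definitions, we see that each $\Sigma_2$ formula with parameters in $L_\zeta$ that is true in $L_d$ has a witness in $L_\zeta$. So $L_\zeta\prec_{\Sigma_2}L_d$, contrary to \eqref{eq:nonest}.
\end{proof}

\begin{theorem}\label{thm:lower3}
Every real in $L_{\delta_3}$ is computable from a $3$-champion.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:welch}, cofinally many levels below $\delta_3$ satisfy $T$. So the given real is computable from some $x\in D_T$ with $M_x=L_\alpha$ and $\alpha<\delta_3$. Let $E(y,z)$ say that $y\oplus z$ computes an infinite descending sequence of ordinals of $M_z$. This is $\Sigma^0_3$ and satisfies (E1). A model of standard height $\beta\le\alpha$ has no infinite nesting, and $x$ computes the theory of $(L_\beta,p)$ for each $p<\beta$. So Lemma \ref{lem:descend} gives (E2).
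\end{proof}

\subsection{The lower bound for $n\geq4$}

Let $n=\ell+3$ with $\ell\geq1$. Now let $T$ be $\KP+V=L$ together with the statements that there are arbitrarily large admissible ordinals and that no level of $L$ is reflecting in the sense of Definition \ref{def:reflect}.

We match the ordinals of two models one cardinal at a time, at the cost of one quantifier for each cardinal. Let $M=M_y$ and $N=M_z$, where $y,z\in D_T$. Let $(u_j,v_j)_{j\le i}$ be a sequence of pairs of ordinals of $M$ and $N$, with $u_0=\omega^M$ and $v_0=\omega^N$. Let $\sim_0$ be the natural correspondence between the integers of the two models. For $j\le i$ and ordinals $a\in M$, $b\in N$, put $a\sim_{j+1}b$ if there are limit levels $L^M_\xi$ and $L^N_{\xi'}$ such that:
\begin{itemize}
\item $u_j,a\in L_\xi^M$, and every element of $L_\xi^M$ is definable in it from $u_j$, $a$ and ordinals below $u_j$;
\item the same holds of $L^N_{\xi'}$, $v_j$ and $b$;
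\item for all formulas $\varphi$ and all tuples $t\sim_jt'$ (coordinatewise), $L_\xi^M\models\varphi(u_j,a,t)$ if and only if $L_{\xi'}^N\models\varphi(v_j,b,t')$.
\end{itemize}
The sequence is a \emph{ladder of length $i$} if, for $1\le j\le i$, the domain of $\sim_j$ is $\{a:a<u_j\}$ and its range is $\{b:b<v_j\}$. The \emph{remainder} of the ladder is the set of ordinals of $N$ outside the range of $\sim_{i+1}$.

First order facts about $M$ and $N$ are decidable from $y$ and $z$. By induction, $\sim_j$ is $\Sigma^0_{j+1}$, uniformly in $y$, $z$ and the sequence. So being a ladder of length $i$ is $\Pi^0_{i+2}$, and so is membership in its remainder.

\medskip
In the next three lemmas, $M=L_\alpha$ is well-founded and $N$ is ill-founded of standard height $\beta\le\alpha$.

\begin{lemma}\label{lem:cardinals}
The infinite cardinals of $L_\beta$ are $\kappa_0<\dots<\kappa_m$ for some $m\le\ell$. If $m=\ell$, then $\beta$ is the least admissible above $\kappa_\ell$, and $L_\beta$ is the $\Sigma_1$ hull of $\kappa_\ell+1$ in $L_\beta$.
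\end{lemma}

\begin{proof}
Suppose $\kappa=\omega_\ell^{L_\beta}$ exists and $\gamma$ is admissible with $\kappa<\gamma<\beta$. Let $(\varphi,A)\in L_\gamma$ be a statement on $\kappa$ true in $L_\gamma$. Inside $L_\beta$, collapse the Skolem hull of $(\kappa_{\ell-1}+1)\cup\{\kappa,A\}$ in $L_\gamma$. The result is an admissible level below $\kappa$ which shows that $(\varphi,A)$ reflects. So $L_\gamma$ is reflecting, contrary to $M\models T$.

Thus $\beta$ is the least admissible above $\kappa$. Uncountable cardinals of $L_\beta$ are admissible, so $\kappa$ is the largest one. The $\Sigma_1$ hull of $\kappa+1$ is therefore transitive and admissible, and so it equals $L_\beta$.
\end{proof}

\begin{lemma}\label{lem:ladder}
Put $\kappa_{m+1}=\beta$. The ladders are exactly the sequences $(\kappa_j,\kappa_j)_{j\le i}$ with $i\le m$. For this ladder, $\sim_{i+1}$ is the identity on $\kappa_{i+1}$.
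\end{lemma}

\begin{proof}
Assume inductively that $u_i=v_i=\kappa_i$ and that $\sim_i$ is the identity on $\kappa_i$. If $a\sim_{i+1}b$, then the two witnessing levels are isomorphic by a map sending $a$ to $b$. So $\xi'$ is standard, the map is the identity, and $a=b$. The level has size $\kappa_i$ in $L_\beta$, so $a<\kappa_{i+1}$.

Conversely, let $a<\kappa_{i+1}$. Take a limit level below $\beta$ that contains a surjection from $\kappa_i$ onto $\max(a,\kappa_i)$, and collapse the Skolem hull of $\kappa_i\cup\{\kappa_i,a\}$ in it. The collapse fixes $\kappa_i$ and $a$. It yields a level that lies in both models and witnesses $a\sim_{i+1}a$.

So for $i<m$ the only continuation of the ladder is $(\kappa_{i+1},\kappa_{i+1})$. For $i=m$ there is none, since the standard ordinals have no supremum in $N$.
\end{proof}

If $m<\ell$, the remainder of the longest ladder shows that $N$ is ill-founded. If $m=\ell$, this would take $n+1$ quantifiers. To save one, we use a statement that does not reflect as a name for $\kappa_\ell$. It is essential that $N$ offers only finitely many lists of possible names.

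A \emph{list} on a local $\omega_\ell$, say $v$, is a sequence $(\varphi_i,A_i)_{i<v}$ of statements on $v$, none of which reflects. Work in any $\omega$-model of $T$. Put $\eta_0=v+\omega$. Let $\eta_{r+1}$ be the least limit $\eta>\eta_r$, if there is one, such that $v=\omega_\ell^{L_\eta}$ and every non-reflecting statement on $v$ in $L_{\eta_r}$ is false in $L_\eta$. (Compare the cofinal sequence in \cite[Section 2]{Hachtman2}.) Only finitely many $\eta_r$ exist, because otherwise their supremum would exist by $\Sigma_1$ collection and would give a reflecting level.

For each $\eta_r$, take the $<_L$-least list, if there is one, that enumerates the non-reflecting statements on $v$ in $L_{\eta_r}$. Let $\mathcal L(v)$ be the finite set of these lists. If $v$ is not a local $\omega_\ell$, let $\mathcal L(v)$ be empty.

\begin{lemma}\label{lem:list}
If $m=\ell$, then some list in $\mathcal L(\kappa_\ell)^N$ belongs to $L_\beta$ and contains a statement true in $L_\beta$.
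\end{lemma}

\begin{proof}
Let $r$ be largest such that $\eta_r^N$ exists and is standard. Since $\kappa_\ell$ is the largest cardinal of $L_\beta$, the corresponding list exists and lies in $L_\beta$. If all its statements were false in $L_\beta$, then by admissibility they would all be false in some limit level between $\eta_r$ and $\beta$. Then $\eta_{r+1}^N$ would be standard.
\end{proof}

\begin{theorem}\label{thm:lower4}
For $n\geq4$, every real in $L_{\delta_n}$ is computable from an $n$-champion.
\end{theorem}

\begin{proof}
The level of height $\omega_1^{L_{\delta_n}}$ satisfies $T$ and contains all reals of $L_{\delta_n}$. So the given real is computable from some $x\in D_T$ with $M_x=L_\alpha$. We define a relation $E$ as in Lemma \ref{lem:detect}.

Let $M=M_y$ and $N=M_z$ be arbitrary. Fix a ladder of length $\ell-1$ and write $\sim$ for its relation $\sim_\ell$. Let $v$ be an ordinal of $N$ and $\Lambda=(\varphi_i,A_i)_{i<v}\in\mathcal L(v)^N$. Say that $u\in M$ \emph{answers} $\Lambda$ if $u$ is a local $\omega_\ell$ in $M$ and:
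\begin{enumerate}[(a)]
\item $u$ is not in the domain of $\sim$, and $M\models\omega_{\ell-1}^{L_u}=u_{\ell-1}$;
\item $M$ has a list $(\varphi^*_i,A^*_i)_{i<u}$ on $u$ such that, whenever $i\sim i'$ and $a\sim a'$ with $i,a<u$ and $i',a'<v$, we have $\varphi^*_i=\varphi_{i'}$ and $a\in A_i^*\Leftrightarrow a'\in A_{i'}$.
\end{enumerate}
Let $B(v,\Lambda)$ be the set of $d\in N$ for which there are a $u$ answering $\Lambda$, a $\Sigma_1$ formula $\psi$, and tuples $t\sim t'$ below $u$ and $v$ such that:
\begin{enumerate}[(a)]
\setcounter{enumi}{2}
\item in $N$, $d$ is the least ordinal above $v$ with $L_d\models\psi(v,t')$;
\item in $M$, $\psi(u,t)$ is false in the first admissible level above $u$.
\end{enumerate}
Since $\sim$ is $\Sigma^0_{\ell+1}$, the set $B(v,\Lambda)$ is $\Sigma^0_{\ell+2}$.

Call a set of ordinals of $N$ \emph{bottomless} if it is nonempty and has no least element. Let $E(y,z)$ hold if one of the following does.
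\begin{enumerate}[(1)]
\item For some $i\le\ell-2$ there is a ladder of length $i$, and every such ladder has a bottomless remainder.
\item There is a ladder of length $\ell-1$. For every such ladder the remainder is nonempty, and if it has a least element $v$, then $B(v,\Lambda)$ is bottomless for some $\Lambda\in\mathcal L(v)^N$.
\end{enumerate}
Clause (1) is $\Pi^0_{\ell+2}$. In clause (2), the existence of a ladder and the nonemptiness of its remainder are $\Sigma^0_{\ell+2}$. That $v$ is least in the remainder is $\Pi^0_{\ell+2}$, and that $B(v,\Lambda)$ is bottomless is $\Pi^0_{\ell+3}$. The quantifier over $\Lambda$ ranges over a finite set which can be listed from $z$ and $v$. So $E$ is $\Pi^0_{\ell+3}$. Either clause provides a bottomless set, which gives (E1).

For (E2), let $M=L_\alpha$, and let $N$ be ill-founded of standard height $\beta\le\alpha$. By Lemma \ref{lem:ladder}, clause (1) holds if $m\le\ell-2$, and clause (2) holds if $m=\ell-1$. Suppose $m=\ell$, and write $\kappa=\kappa_\ell$. There is just one ladder of length $\ell-1$. For it, $\sim$ is the identity on $\kappa$, and $\kappa$ is the least element of the remainder. By Lemma \ref{lem:list}, choose $\Lambda\in\mathcal L(\kappa)^N\cap L_\beta$ with an entry $(\varphi_i,A_i)$ true in $L_\beta$.

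\begin{claim*}
The only $u$ that answers $\Lambda$ is $\kappa$.
\end{claim*}

Since $\Lambda\in M$, $\kappa$ does answer $\Lambda$. Any other answer $u$ exceeds $\kappa$ by (a). As $u$ is a limit of admissibles, Lemma \ref{lem:cardinals} gives $\beta<u$. By (b), $\varphi_i^*=\varphi_i$ and $A_i^*\cap\kappa=A_i$. By (a), $\omega_{\ell-1}^{L_u}=\kappa_{\ell-1}<\kappa$. So $\xi=\kappa$ and $\gamma=\beta$ show that the statement $(\varphi_i^*,A_i^*)$ on $u$ reflects. This contradicts the definition of a list and proves the claim.

\medskip
The level in (d) is therefore $L_\beta$. So $B(\kappa,\Lambda)$ consists of the first levels of $N$ at which some $\Sigma_1$ formula $\psi(\kappa,t)$, with $t$ below $\kappa$ and false in $L_\beta$, becomes true. All these levels are nonstandard.

It remains to show that every nonstandard limit $d$ lies above one of them. If not, then $L_d^N$ and $L_\beta$ satisfy the same $\Sigma_1$ formulas with parameters in $\kappa+1$. On such parameters the $\Sigma_1$ Skolem functions of the two levels then have the same domain and, by upward persistence, the same values. By Lemma \ref{lem:cardinals}, the $\Sigma_1$ hull of $\kappa+1$ in $L^N_d$ is $L_\beta$. But this hull is an element of $N$, and $L_\beta$ is not. Hence $B(\kappa,\Lambda)$ is bottomless, and clause (2) holds.
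\end{proof}

\section{The Complexity of the Never Random Reals}

The upper and lower bounds now meet at every level.

\begin{theorem}\label{thm:main}
Let $n\geq1$. Then $\delta_n$ is the least ordinal $\delta$ such that every $\Sigma^0_n$ game has a winning strategy in $L_{\delta+1}$. For any real $x$, the following are equivalent:
\begin{enumerate}[\upshape(i)]
\item $x\notin L_{\delta_n}$.
\item Every real that computes $x$ is $n$-random for some continuous measure.
\end{enumerate}
If $n\geq3$, they are also equivalent to:
\begin{enumerate}[\upshape(i)]
\setcounter{enumi}{2}
\item Every real that computes $x$ is $n$-random for some measure of which it is not an atom.
\end{enumerate}
For $n=2$, {\upshape(iii)} holds if and only if $x$ is not hyperarithmetic.
\end{theorem}

\begin{proof}
For $n=1$, the equivalence is in \cite[Section 5]{RS1}, and the statement about games is classical \cite{Blass,Mos}. Let $n\geq2$. The reals of $L_{\delta_n}$ are closed downward under $\leT$, so (i) implies (ii) by Corollary \ref{cor:upper2} and Theorem \ref{thm:upper}. Clearly (ii) implies (iii). If $x\in L_{\delta_n}$, then $x$ is computable from an $n$-champion by Theorems \ref{thm:lower2}, \ref{thm:lower3} and \ref{thm:lower4}. By Proposition \ref{prop:champ}, (ii) then fails, and so does (iii) if $n\geq3$. The last assertion is Theorem \ref{thm:nr2}.

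We have seen that every $\Sigma^0_n$ game has a winning strategy in $L_{\delta_n+1}$. By Lemma \ref{lem:reject} and Proposition \ref{prop:guess}, there is a $\Sigma^0_n$ game whose winning strategies compute all members of $\NCR_n$, and hence all reals in $L_{\delta_n}$. Since $\delta_n$ is a limit, $L_{\delta_n}$ is closed under the jump, so it contains none of these strategies. Thus $\delta_n$ is least.
\end{proof}

Let $\ZFC^-_k$ be $\ZFC$ with the power set axiom replaced by the existence of $\mathcal P^k(\omega)$. We obtain the optimal form of \cite[Theorem 2]{RS2}.

\begin{corollary}
For $k\geq0$ and $n\geq1$, $\ZFC^-_k$ proves that $\NCR_n$ is countable if and only if $n\le k+3$.
\end{corollary}

\begin{proof}
The sets $\NCR_n$ increase with $n$, so it suffices to consider $n=k+3$ and $n=k+4$. The theory $\ZFC^-_k$ proves $\Sigma^0_{k+3}$ determinacy \cite{Davis,Martin}. The proof of Proposition \ref{prop:guess} then shows within this theory that a single real computes all members of $\NCR_{k+3}$.

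Let $\kappa$ be the $\omega_{k+1}$ of $L_{\delta_{k+4}}$. Then $L_\kappa$ satisfies $\ZFC_k^-$ and has the same reals as $L_{\delta_{k+4}}$. Every member of $\NCR_{k+4}$ lies in $L_\kappa$ and, by downward persistence of $\Pi^1_1$ statements, is in $\NCR_{k+4}$ there. If $L_\kappa$ had an enumeration of its $\NCR_{k+4}$, then by Theorem \ref{thm:main} that enumeration would compute every real in $L_\kappa$, including its own jump.
\end{proof}

Theorem \ref{thm:main} determines the Turing ideals generated by $\NCR_n$ and $\NR_n$. It does not say which individual reals of $L_{\delta_n}$ belong to these sets. In particular, we do not know whether $\NR_n=\NCR_n$ for $n\geq3$.

\end{document}
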